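\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\flex}{\mathrm{flex}}
\newcommand{\kbar}{\overline{\kappa}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Non-flexible total coordinate spaces]{Flexible varieties with non-flexible total coordinate spaces}
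\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least four we construct a flexible affine variety whose total coordinate space is smooth and factorial but not flexible. This answers a question of Chunaev, Gaifullin, and Shakhmatov. We also show that the set of non-flexible points of a smooth affine variety can be nonempty and have arbitrarily large codimension. Varieties that are flexible in codimension one but not flexible were previously known only in dimension two.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper the ground field $\KK$ is algebraically closed and has characteristic zero, and varieties are irreducible. The actions of the additive group $\Ga$ on an affine variety $X$ generate a normal subgroup $\SAut(X)$ of the automorphism group $\Aut(X)$. A regular point of $X$ is \textit{flexible} if the velocity vectors of these actions span the tangent space at this point, and $X$ is \textit{flexible} if all its regular points are. By~\cite[Theorem~0.1]{AFKKZ}, if $X$ is flexible and $\dim X\geq 2$, then $\SAut(X)$ acts $m$-transitively on the regular locus $X^\reg$ for every $m$. Among flexible varieties are non-degenerate normal affine toric varieties~\cite{AKZ} and, more generally, normal affine horospherical and spherical varieties without non-constant invertible functions~\cite{GSh, Sh}.

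A variety with at least one flexible point is called \textit{generically flexible}. Its flexible points form an open $\SAut(X)$-orbit $X^\flex$. If the complement of $X^\flex$ has codimension at least two, then $X$ is said to be \textit{flexible in codimension one}. Gizatullin conjectured that a smooth surface with the latter property is homogeneous, and Kovalenko~\cite{Ko} found counterexamples. In higher dimensions, generically flexible varieties that are not flexible are constructed by Gaifullin~\cite{G} and, in the smooth case, by Nikitina~\cite{Ni}. Each of them contains an invariant divisor. As pointed out in~\cite{CGS, GPP}, Kovalenko's surfaces have remained the only known varieties that are flexible in codimension one but not flexible. The problem of finding other ones is raised in~\cite{CGS}. Gaifullin, Pal, and Perepechko~\cite{GPP} suggest products of Danielewski surfaces as possible smooth examples with a non-flexible locus of large codimension, and leave their flexibility open.

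This problem is closely related to the behaviour of flexibility under the Cox construction. Arzhantsev, Perepechko, and S\"u\ss~\cite{APS} prove infinite transitivity on universal torsors over varieties covered by affine spaces. In~\cite{MPS}, the total coordinate spaces of smooth del Pezzo surfaces are shown to be flexible. Chunaev, Gaifullin, and Shakhmatov~\cite{CGS} consider an arbitrary normal affine variety $X$ that has a total coordinate space $\overline{X}$. They prove that flexibility in codimension one passes from $X$ to $\overline{X}$, while generic flexibility does not. They ask whether flexibility of $X$ implies flexibility of $\overline{X}$. The difficulty is that a regular point of $\overline{X}$ may lie over a singular point of $X$.

We give a negative answer to this question in every dimension $n\geq 4$, see Theorem~\ref{thmcox}. In our examples $\overline{X}$ is smooth and factorial, and for $n=4$ it is a double cover of $X$. We also obtain a flexibility criterion for a series of smooth varieties, see Theorem~\ref{thmcrit}. It implies that for all $n\geq 4$ and $2\leq c\leq n/2$ there is a smooth affine variety of dimension $n$ whose non-flexible locus is nonempty of codimension $c$. Finally, in Example~\ref{exdan} we show that the products proposed in~\cite{GPP} are flexible as soon as one of the factors is the surface $x^2y=z^2-1$. We do not settle the case where all exponents are at least three, and we have no examples in dimension three.

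The proofs rest on a $\ZZ$-grading for which all locally nilpotent derivations have only components of positive degree. The common zero set of the functions of positive degree is then invariant. An argument of this kind is used in~\cite[Examples~3.6 and~5.1]{CGS} to find invariant divisors, and torus quotients of trinomial hypersurfaces are used for the same purpose in~\cite{G, Ni}. The new point is that this zero set can be a smooth subset of small dimension in a smooth variety, while derivations of positive degree suffice to make all other points flexible.

\section{Preliminaries}

\subsection{Locally nilpotent derivations}
Our reference for this subsection is~\cite{Fr}. Let $X$ be an affine variety and $A=\KK[X]$. A derivation $\delta$ of $A$ is \textit{locally nilpotent} (an LND) if each element of $A$ is annihilated by some power of $\delta$. The formula $s\mapsto\exp(s\delta)$ identifies LNDs of $A$ with $\Ga$-actions on $X$. The variety $X$ is \textit{rigid} if $A$ has no nonzero LND. Invertible functions belong to the kernel of every LND. If $\Ga$ acts on $X$ nontrivially, then $X$ contains an open subset isomorphic to $S\times\A^1$ for some variety $S$.

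For a nonzero $h\in A$ we write $X_h$ for the set $\{h\neq 0\}$. An LND of $A$ annihilating $h$ induces an LND of $\KK[X_h]$. Conversely, let $\delta$ be an LND of $\KK[X_h]$. Then $\delta(h)=0$, and for all sufficiently large $m$ the derivation $h^m\delta$ restricts to an LND of $A$. We call it an \textit{extension} of $\delta$. It has the same orbits on $X_h$ as $\delta$.

Suppose that $A=\bigoplus_{i\in\ZZ}A_i$ is graded. A derivation is \textit{homogeneous of degree} $d$ if it maps $A_i$ to $A_{i+d}$ for all $i$. Any derivation of $A$ is a finite sum of homogeneous ones. The next lemma goes back to~\cite{Re}.

\begin{lemma}\label{lemlowest}
The nonzero homogeneous component of lowest degree of a nonzero LND is locally nilpotent.
\end{lemma}

By~\cite[Section~1]{AFKKZ}, a regular point is flexible if and only if its $\SAut(X)$-orbit is open. Hence a proper closed $\SAut(X)$-invariant subset contains no flexible points. Note also that the set $X^\flex$ is $\Aut(X)$-invariant.

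\subsection{Polynomial curves}
We use two obstructions to the existence of a $\Ga$-action.

\begin{lemma}\label{lemabc}
Let $F,G\in\KK[\tau]$ be nonzero polynomials without simple roots such that $F+G=1$. Then $F$ and $G$ are constant.
\end{lemma}
\begin{proof}
Otherwise $F$ and $G$ have the same degree $d>0$. The polynomials $\gcd(F,F')$ and $\gcd(G,G')$ are coprime, and each has degree at least $d/2$. Both divide $F'=-G'$, which has degree $d-1$. This is impossible.
\end{proof}

The logarithmic Kodaira dimension of a smooth variety $P$ is denoted by $\kbar(P)$. We need three of its properties, see~\cite[Chapter~11]{Ii}. First, $\kbar(S\times\A^1)=-\infty$. Second, if $Q\to P$ is a dominant morphism of smooth varieties of the same dimension, then $\kbar(P)\leq\kbar(Q)$. Third, the complement of a smooth anticanonical divisor in a smooth projective variety has $\kbar=0$.

\begin{lemma}\label{lemkod}
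Let $W$ be a non-rigid affine variety and $\varphi\colon W\to P$ be a dominant morphism to a smooth variety. Suppose that every morphism from $\A^1$ to a general fiber of $\varphi$ is constant. Then $\kbar(P)=-\infty$.
\end{lemma}
\begin{proof}
Take an open subset $S\times\A^1\subseteq W$ with $S$ smooth. At a general point $(s,\tau)$ the differential of $\varphi$ is surjective and does not vanish in the direction of $\A^1$. So there is a smooth locally closed subvariety $S'\subseteq S$ of dimension $\dim P-1$ passing through $s$ such that $S'\times\A^1\to P$ is \'etale at $(s,\tau)$. Then $\kbar(P)\leq\kbar(S'\times\A^1)=-\infty$.
\end{proof}

\subsection{Total coordinate spaces}
Let $X$ be a normal affine variety with $\KK[X]^\times=\KK^\times$ and finitely generated divisor class group $\Cl(X)$. Its \textit{Cox ring} is the $\Cl(X)$-graded algebra
$$\bigoplus_{[D]\in\Cl(X)}H^0(X,\mathcal{O}_X(D)).$$
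If this algebra is finitely generated, its spectrum $\overline{X}$ is called the \textit{total coordinate space} of $X$. We need only the following special case of the characterization of $\overline{X}$ given in~\cite[Section~1.6]{ADHL} and~\cite[Proposition~2.3]{AG}.

\begin{lemma}\label{lemcox}
Let $Z$ be a factorial affine variety with $\KK[Z]^\times=\KK^\times$. Suppose that a finite abelian group $\Gamma$ acts on $Z$, and the action is free outside a closed subset of codimension at least two. Then $\Cl(Z/\Gamma)$ is isomorphic to the character group of $\Gamma$, and $Z$ is the total coordinate space of $Z/\Gamma$.
\end{lemma}

\section{LNDs on varieties with a one-sided grading}

Let $X$ be an affine variety with a grading $\KK[X]=A=\bigoplus_{i\in\ZZ}A_i$. The \textit{null-cone} of the grading is the set $\mathcal{N}\subseteq X$ of common zeros of all homogeneous functions of positive degree.

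\begin{definition}
We call the grading \textit{one-sided} if it has nonzero components of both positive and negative degrees, and $X_h$ is rigid for every nonzero homogeneous function $h$ of negative degree.
\end{definition}

In the next lemma, invariance of an ideal is reduced to a statement on extreme homogeneous components. The same reduction is applied to horospherical varieties in~\cite[proof of Lemma~3.3]{GK}.

\begin{lemma}\label{lemnull}
The null-cone of a one-sided grading is $\SAut(X)$-invariant and contains no flexible points.
\end{lemma}
\begin{proof}
Suppose that $\delta$ is a nonzero homogeneous LND of degree $d\leq 0$. Take a nonzero homogeneous element $h_0$ of negative degree, and let $h$ be the last nonzero term of the sequence $h_0,\delta(h_0),\delta^2(h_0),\ldots$ Then $h$ is homogeneous of negative degree and $\delta(h)=0$. So $X_h$ is not rigid, a contradiction.

By Lemma~\ref{lemlowest}, every LND of $A$ is therefore a sum of homogeneous derivations of positive degrees. Such a derivation preserves $\bigoplus_{i>0}A_i$, and hence the ideal generated by this subspace. Thus $\mathcal{N}$ is invariant under all $\Ga$-actions. It is a proper closed subset, so none of its points is flexible.
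\end{proof}

We apply this lemma to two series of varieties. To define the first one, fix integers $k,l\geq 2$ and tuples of positive integers $a=(a_1,\ldots,a_k)$ and $b=(b_1,\ldots,b_l)$. Put
$$f=u_1^{a_1}\cdots u_k^{a_k},\qquad g=v_1^{b_1}\cdots v_l^{b_l},\qquad \alpha=\sum a_i,\qquad \beta=\sum b_j,$$
and consider the hypersurface
$$H=\{pf+qg=1\}\subseteq\A^{k+l+2}.$$
It is a locally trivial $\A^1$-bundle over the complement of $\{f=g=0\}$ in $\A^{k+l}$. Hence it is smooth and irreducible. Let $\KK^\times$ act on $H$ by
$$\lambda\cdot(u_i,v_j,p,q)=(\lambda u_i,\ \lambda^{-1}v_j,\ \lambda^{-\alpha}p,\ \lambda^{\beta}q).$$
At each point of $H$ one of the coordinates $u_1,v_1$ is nonzero, so the action is free. Therefore, the quotient
$$X(a,b)=\mathrm{Spec}\,\KK[H]^{\KK^\times}$$
is a smooth affine variety of dimension $k+l$, and the quotient morphism $\pi\colon H\to X(a,b)$ is a principal $\KK^\times$-bundle. The subvarieties
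$$N_u=\pi(\{u_1=\ldots=u_k=0\}),\qquad N_v=\pi(\{v_1=\ldots=v_l=0\})$$
are closed and disjoint. They are isomorphic to $(\KK^\times)^{l-1}\times\A^1$ and $(\KK^\times)^{k-1}\times\A^1$, so their codimensions are $k$ and $l$, respectively.

\begin{lemma}\label{lemXflex}
All points of $X(a,b)\setminus(N_u\cup N_v)$ are flexible.
\end{lemma}
\begin{proof}
For $i\neq i'$ and $j\neq j'$ consider the derivations
\begin{gather*}
\delta_{ii'}=u_{i'}^{\beta+1}\Big(g\dd{u_i}-p\frac{\partial f}{\partial u_i}\dd{q}\Big),\qquad
\delta'_{jj'}=v_{j'}^{\alpha+1}\Big(f\dd{v_j}-q\frac{\partial g}{\partial v_j}\dd{p}\Big),\\
\delta_0=u_1^{\beta}v_1^{\alpha}\Big(g\dd{p}-f\dd{q}\Big).
\end{gather*}
They annihilate $pf+qg$, and each of them is triangular for a suitable order of the variables. So they are LNDs of $\KK[H]$. They commute with the $\KK^\times$-action and hence descend to $X(a,b)$. At a point of $H$ with $fg\neq 0$ they span the tangent space. Thus the image of such a point is flexible.

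Now take any point of $H$ at which some $u_{i'}$ and some $v_{j'}$ are nonzero. One of the functions $f,g$ does not vanish at this point, and by symmetry we may assume that it is $g$. The action corresponding to $\delta_{ii'}$ adds an arbitrary constant to $u_i$ and changes no other coordinate except $q$. Applying these actions for all $i\neq i'$, we reach a point with $fg\neq 0$.
\end{proof}

\begin{lemma}\label{lemXnull}
If all $a_i$ and $b_j$ are at least two, then $N_u\cup N_v$ is the null-cone of a one-sided grading on $\KK[X(a,b)]$.
\end{lemma}
\begin{proof}
Write $X=X(a,b)$. Define two gradings on $\KK[H]$ by
\begin{align*}
\deg u_i&=1, & \deg p&=-\alpha, & \deg v_j&=\deg q=0,\\
\deg' v_j&=1, & \deg' q&=-\beta, & \deg' u_i&=\deg' p=0.
\end{align*}
The subalgebra $\KK[X]$ is spanned by the monomials on which $\deg$ and $\deg'$ agree. We grade it by this common value. An invariant monomial of positive degree is divisible by some product $u_iv_j$, and these products are invariant of degree one. So the null-cone equals $N_u\cup N_v$. An invariant monomial of negative degree is divisible by $pq$. One such monomial is $p^\beta q^\alpha$.

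Let $h\in\KK[X]$ be a nonzero homogeneous function of negative degree. Suppose that $\Ga$ acts nontrivially on $X_h$. Choose a non-fixed point $x\in X_h$ such that $fg\neq 0$ on $\pi^{-1}(x)$. Since principal $\KK^\times$-bundles over $\A^1$ are trivial, the orbit map of $x$ lifts to a non-constant morphism $\A^1\to H_h$. Along this curve the coordinates become polynomials in one variable, and the polynomials $f$ and $g$ are nonzero. As $pq$ divides $h$, the polynomials $p$ and $q$ are nonzero constants. Hence $pf$ and $qg$ have no simple roots. By Lemma~\ref{lemabc}, they are constant. Then all $u_i$ and $v_j$ are constant as well, a contradiction.
\end{proof}

Total coordinate spaces will be taken from the second series. Fix $r\geq 1$ and consider the affine space $\A^{r+5}$ with coordinates $u_1,\ldots,u_r,v,p,q,y,t$. Put $u=u_1\cdots u_r$, and let $Z=Z_r$ be given by the equations
\begin{equation}\label{eqZ}
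up-vq=t^3,\qquad pq-u^2v^2y=1.
\end{equation}
Note that $pq=1$ on the set $\{uv=0\}$. Hence $t\neq 0$ at every point of $Z$ where exactly one of $u,v$ vanishes.

\begin{lemma}\label{lemZfact}
Equations~\eqref{eqZ} define a smooth factorial variety of dimension $r+3$, and $\KK[Z]^\times=\KK^\times$.
\end{lemma}
\begin{proof}
Consider the $2\times 2$ minors of the Jacobian matrix of~\eqref{eqZ}. If $uv\neq 0$, then the minor with respect to $q,y$ equals $u^2v^3\neq 0$. If exactly one of $u,v$ vanishes, then the minor with respect to $p,q$ equals $up+vq\neq 0$. If $u=v=0$, then the minor with respect to $v,p$ equals $-q^2\neq 0$. So $Z$ is a smooth scheme of pure dimension $r+3$. We have
\begin{align*}
\KK[Z]/(u_i)&\cong\KK[u_j\ (j\neq i),\,q^{\pm1},y,t],\\
\KK[Z]/(v)&\cong\KK[u_1,\ldots,u_r,p^{\pm1},y,t]/(up-t^3).
\end{align*}
These rings are domains of dimension $r+2$. In particular, the open subset $Z_{uv}$ is dense. Eliminating $q$ and $y$, we get
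\begin{equation}\label{chart1}
\KK[Z_{uv}]=\KK[u_1^{\pm1},\ldots,u_r^{\pm1},v^{\pm1},p,t].
\end{equation}
Thus $Z$ is irreducible, and $u_1,\ldots,u_r,v$ are pairwise non-associated prime elements of $\KK[Z]$. By Nagata's criterion, $\KK[Z]$ is factorial. By~\eqref{chart1}, an invertible function on $Z$ is proportional to a Laurent monomial in these primes, so it is constant.
\end{proof}

For $1\leq i\leq r$ let $\iota_i$ be the involution of $Z$ that changes the signs of $u_i$, $v$, and $t$ and fixes the other coordinates. These involutions generate a group $\Gamma\cong(\ZZ/2\ZZ)^r$. Denote by $Z^\circ$ the open set of points at which at most one of the coordinates $u_1,\ldots,u_r,v$ vanishes.

\begin{lemma}\label{lemZflex}
The following assertions hold.
\begin{enumerate}
\item At each point of $Z^\circ$ the tangent space is spanned by velocity vectors of $\Ga$-actions on $Z$ commuting with $\Gamma$.
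\item All points of $Z\setminus\{u=v=0\}$ are flexible.
\end{enumerate}
\end{lemma}
\begin{proof}
We need two more charts besides~\eqref{chart1}. They are similar to the local trivializations used for Koras--Russell threefolds in~\cite{DF}. On $Z_{vt}$ we can eliminate $q$, and~\eqref{eqZ} becomes
\begin{equation}\label{eqp}
up^2-t^3p-v=u^2v^3y.
\end{equation}
In $\KK[Z_{vt}]$ this gives $p\equiv -vt^{-3}$ modulo $u$. Substituting this back into~\eqref{eqp}, we obtain $p\equiv p_0$ modulo $u^2$, where $p_0=-vt^{-3}+uv^2t^{-9}$. So $w=(p-p_0)/u^2$ is regular on $Z_{vt}$. Conversely, after the substitution $p=p_0+u^2w$ the left-hand side of~\eqref{eqp} is divisible by $u^2$ in $\KK[u,v^{\pm1},t^{\pm1},w]$. Therefore, $p$, $q$, and $y$ belong to this ring, and
\begin{equation}\label{chart2}
\KK[Z_{vt}]=\KK[u_1,\ldots,u_r,v^{\pm1},t^{\pm1},w].
\end{equation}
On $Z_{ut}$ we eliminate $p$ and get $vq^2+t^3q-u=u^3v^2y$. The same argument with $q_0=ut^{-3}-u^2vt^{-9}$ and $w'=(q-q_0)/v^2$ shows that
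\begin{equation}\label{chart3}
\KK[Z_{ut}]=\KK[u_1^{\pm1},\ldots,u_r^{\pm1},v,t^{\pm1},w'].
\end{equation}
In both cases the $r+3$ generators are algebraically independent, since $\dim Z=r+3$. The functions $w$ and $w'$ are $\Gamma$-invariant.

Consider the following LNDs, each written in the coordinates of its chart:
\begin{equation}\label{eqlnds}
\dd{p},\ \ v\dd{t}\ \text{ on }Z_{uv};\qquad \frac{uv}{u_i}\dd{u_i}\ \text{ on }Z_{vt};\qquad u\dd{v}\ \text{ on }Z_{ut}.
\end{equation}
All of them commute with $\Gamma$. So do their extensions to $Z$, because the functions $uv$, $vt$, and $ut$ are $\Gamma$-invariant. On $Z_{uvt}$ the matrix of values of the derivations~\eqref{eqlnds} on the coordinates $p,t,u_1,\ldots,u_r,v$ is triangular with invertible diagonal entries. Hence these derivations span the tangent space at each point of $Z_{uvt}$.

Every point of $Z^\circ$ can be moved to $Z_{uvt}$ by one of the corresponding actions. Indeed, if $uv\neq 0$, then we change $t$. Otherwise exactly one of the coordinates $u_1,\ldots,u_r,v$ vanishes and $t\neq 0$, and we change the vanishing coordinate. The property in~(1) is preserved by automorphisms commuting with $\Gamma$, so~(1) follows.

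A point of $Z\setminus\{u=v=0\}$ that is not in $Z^\circ$ satisfies $u=0$ and $vt\neq 0$. The extensions of the LNDs $\partial/\partial u_i$ of the algebra~\eqref{chart2} move it to $Z_{uvt}$. This proves~(2).
\end{proof}

\begin{lemma}\label{lemZnull}
For each $i$ the set $\{u_i=v=0\}\subseteq Z$ is the null-cone of a one-sided grading on $\KK[Z]$.
\end{lemma}
\begin{proof}
Put
$$\deg u_i=\deg v=3,\qquad \deg t=1,\qquad \deg y=-12,$$
and let the remaining coordinates have degree zero. Equations~\eqref{eqZ} are homogeneous. The null-cone is $\{u_i=v=t=0\}=\{u_i=v=0\}$.

Let $h$ be a nonzero homogeneous function of negative degree, and suppose that $\Ga$ acts nontrivially on $Z_h$. Since $y$ divides $h$, the function $y$ is invertible on $Z_h$ and hence invariant. Choose a non-fixed point of $Z_h$ with $uv\neq 0$, and let $c\neq 0$ be the value of $y$ at this point. Let $W$ be an irreducible component of $Z_h\cap\{y=c\}$ containing it. Then $W$ is a non-rigid affine variety.

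Put $x=uv$ and $z=up+vq$. By~\eqref{eqZ},
$$z^2-t^6=4uvpq=4x(1+x^2y).$$
So the functions $x,z,t$ map $Z\cap\{y=c\}$ to the surface
$$P=\{z^2=t^6+4cx^3+4x\}\subseteq\A^3.$$
Over $P_x$ this map is a trivial bundle with fiber $(\KK^\times)^r$. Indeed, one can choose nonzero values of $u_1,\ldots,u_r$ arbitrarily, and then
$$v=\frac{x}{u},\qquad p=\frac{z+t^3}{2u},\qquad q=\frac{z-t^3}{2v}.$$
The set $W_{uv}$ is a nonempty open subset of this bundle. Thus $W\to P$ is dominant, and its general fibers are contained in tori.

The closure $\overline{P}$ of $P$ in the weighted projective space $\PP(1,1,2,3)$ with coordinates $s,t,x,z$ is given by
$$z^2=t^6+4cx^3+4xs^4.$$
The partial derivatives of this equation vanish simultaneously only at the origin, and $\overline{P}$ misses both singular points of $\PP(1,1,2,3)$. Hence $\overline{P}$ is smooth. By adjunction, its canonical sheaf is $\mathcal{O}(6-7)=\mathcal{O}(-1)$. So the smooth curve $\overline{P}\setminus P=\{s=0\}$ is anticanonical, and $\kbar(P)=0$. This contradicts Lemma~\ref{lemkod}.
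\end{proof}

\section{Main results}

We begin with the answer to the question of~\cite{CGS}.

\begin{theorem}\label{thmcox}
For every $n\geq 4$ there exists a normal flexible affine variety $X$ of dimension $n$ whose total coordinate space is not flexible. More precisely, let $r=n-3$ and $X=Z_r/\Gamma$. Then the following assertions hold.
\begin{enumerate}
\item We have $\Cl(X)\cong(\ZZ/2\ZZ)^r$, and $\overline{X}$ is the smooth factorial variety $Z_r$.
\item The variety $X$ is flexible.
\item The set of non-flexible points of $\overline{X}$ is $\{u=v=0\}$. It is nonempty and has codimension two.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $Z=Z_r$. A nontrivial element of $\Gamma$ changes the signs of at least two of the coordinates $u_1,\ldots,u_r,v$. Hence $\Gamma$ acts freely on $Z^\circ$. These coordinates define distinct prime divisors, so $Z\setminus Z^\circ$ has codimension at least two. Now~(1) follows from Lemmas~\ref{lemcox} and~\ref{lemZfact}.

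Let us check that $X^\reg=Z^\circ/\Gamma$. The quotient morphism is \'etale on $Z^\circ$, so $Z^\circ/\Gamma$ is smooth. Every point outside $Z^\circ$ has a nontrivial stabilizer. Indeed, a point with $u_i=u_j=0$, where $i\neq j$, is fixed by $\iota_i\iota_j$. A point with $u_i=v=0$ satisfies $t=0$ and is fixed by $\iota_i$. Thus the quotient morphism is ramified exactly along $Z\setminus Z^\circ$. This set contains no divisor. By purity of the branch locus, its image consists of singular points of $X$.

The $\Ga$-actions on $Z$ commuting with $\Gamma$ descend to $X$. By Lemma~\ref{lemZflex}(1), their velocity vectors span the tangent space at each point of $Z^\circ/\Gamma$. This proves~(2).

The set $\{u=v=0\}$ is the union of the subvarieties
$$\{u_i=v=0\}\cong\KK^\times\times\A^r,\qquad 1\leq i\leq r,$$
which have codimension two in $Z$. By Lemmas~\ref{lemZnull} and~\ref{lemnull}, they contain no flexible points. All other points are flexible by Lemma~\ref{lemZflex}(2). This proves~(3).
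\end{proof}

Theorem~\ref{thmcox} completes the comparison of an affine variety with its total coordinate space started in~\cite{CGS}.
\begin{itemize}
\item Generic flexibility does not pass from $X$ to $\overline{X}$, see~\cite[Example~5.1]{CGS}.
\item Flexibility in codimension one passes from $X$ to $\overline{X}$, see~\cite[Theorem~4.2]{CGS}.
\item Flexibility does not pass from $X$ to $\overline{X}$. By Theorem~\ref{thmcox}(3), the bound on codimension in the previous item is sharp even when $X$ is flexible and $\overline{X}$ is smooth.
\end{itemize}

The first series provides non-flexible loci of higher codimension.

\begin{theorem}\label{thmcrit}
The smooth affine variety $X(a,b)$ is flexible if and only if at least one of the exponents $a_i$, $b_j$ equals one. If all exponents are at least two, then its set of non-flexible points is $N_u\cup N_v$.
\end{theorem}
\begin{proof}
The second assertion follows from Lemmas~\ref{lemnull}, \ref{lemXflex}, and~\ref{lemXnull}.

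Suppose that some exponent equals one. By symmetry, we may assume that $a_1=1$. Then $f/u_1$ does not involve $u_1$, and
$$\varepsilon=p\,\frac{f}{u_1}\dd{v_1}-q\frac{\partial g}{\partial v_1}\dd{u_1}$$
is an LND of $\KK[H]$ commuting with the $\KK^\times$-action. On $\pi^{-1}(N_v)$ we have $pf=1$, so $\varepsilon(v_1)=1/u_1\neq 0$. On $\pi^{-1}(N_u)$ we have $qg=1$, so $\varepsilon(u_1)=-b_1/v_1\neq 0$. Hence neither $N_u$ nor $N_v$ contains an orbit of the induced $\Ga$-action on $X(a,b)$. Since orbits are irreducible, each of them meets the complement of $N_u\cup N_v$. By Lemma~\ref{lemXflex}, all points are flexible.
\end{proof}

Taking $k=c$, $l=n-c$, and all exponents equal to two, we obtain the following statement.

\begin{cor}
For all integers $n\geq 4$ and $2\leq c\leq n/2$ there exists a smooth affine variety $X$ of dimension $n$ such that $\SAut(X)$ has an open orbit whose complement is nonempty of codimension $c$. In particular, $X$ is flexible in codimension one but not flexible.
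\end{cor}

In the symmetric case one can also describe the orbits of the whole automorphism group.

\begin{cor}
For every $k\geq 2$ there exists a smooth affine variety $X$ of dimension $2k$ on which $\Aut(X)$ has exactly two orbits, and the closed orbit has dimension $k$.
\end{cor}
\begin{proof}
Let $X=X(a,b)$ with $k=l$ and $a=b=(2,\ldots,2)$. By Theorem~\ref{thmcrit}, the complement of $N_u\cup N_v$ is an $\Aut(X)$-orbit. Rescalings of the variables $v_j$, compensated by rescalings of $q$, descend to $X$. Since $\alpha=\beta$, so does the action corresponding to the LND $g\,\partial/\partial p-f\,\partial/\partial q$. Together these automorphisms act transitively on $N_u$. The involution $u_i\leftrightarrow v_i$, $p\leftrightarrow q$ normalizes the $\KK^\times$-action. It induces an automorphism of $X$ exchanging $N_u$ and $N_v$.
\end{proof}

We conclude with two examples. The first one is the smallest case of Theorem~\ref{thmcox}.

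\begin{example}
For $r=1$ the variety
$$Z=\{up-vq=t^3,\ \ pq-u^2v^2y=1\}\subseteq\A^6$$
is a smooth factorial fourfold. Its non-flexible points form the surface $\{u=v=t=0\}\cong\KK^\times\times\A^1$. This surface is exactly the fixed locus of the involution $(u,v,t)\mapsto(-u,-v,-t)$. The quotient is a flexible fourfold with class group $\ZZ/2\ZZ$. It has transversal singularities of type $A_1$ along the image of this surface and is smooth elsewhere.
\end{example}

The second example concerns the Danielewski surfaces $D_m=\{x^my=z^2-1\}$. By~\cite[Corollary~3.2]{GPP}, either a product of at least two such surfaces is flexible, or the common zero set $F$ of the functions $x$ on the factors is invariant under all $\Ga$-actions.

\begin{example}\label{exdan}
Let us show that $Y=D_2\times D_m$ is flexible for every $m\geq 1$. Write the factors as $x^2y=z^2-1$ and $t^my'=s^2-1$, and put $E_\pm=\{t=0,\ s=\pm1\}\subseteq Y$. Then $Y\setminus E_-\cong D_2\times\A^2$, where the coordinates on $\A^2$ are $t$ and $w=(s-1)/t^m$. Consider the functions
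$$c_1=z+xw,\qquad c_2=xy+2zw+xw^2,\qquad c_3=yz+3xyw+3zw^2+xw^3.$$
They satisfy $xc_2=c_1^2-1$ and $c_1c_2-xc_3=2w$. Hence the algebra $\KK[x,c_1,c_2,c_3]$ contains $w$, and then $z$, $xy$, $yz$, and $y=z(yz)-(xy)^2$. So $Y\setminus E_-$ is the hypersurface $xc_2=c_1^2-1$ in the affine space with coordinates $x,c_1,c_2,c_3,t$.

Let $c_i'$ be obtained from $c_i$ by replacing $w$ with $w'=w+2/t^m=(s+1)/t^m$. These functions are regular on $Y\setminus E_+$. The derivatives of $c_3$, $c_2$, $c_1$ with respect to $w$ are $3c_2$, $2c_1$, $x$. So Taylor's formula gives
$$\theta:=c_1+t^mc_2+\tfrac14t^{2m}c_3=-\tfrac12t^mc_2'+\tfrac14t^{2m}c_3'.$$
Thus $\theta$ is regular on $Y$ and vanishes on $E_-$. We can use $\theta$ as a coordinate instead of $c_1$. Then
$$Y_\theta=\{xc_2=Q,\ \theta\neq 0\},\qquad\text{where }\ Q=\big(\theta-t^mc_2-\tfrac14t^{2m}c_3\big)^2-1.$$
The derivation $c_2\,\partial/\partial t+(\partial Q/\partial t)\,\partial/\partial x$ is an LND of $\KK[Y_\theta]$. At a point of $F=\{x=t=0\}$ with $z=s=w=1$ we have $\theta=1$ and $c_2=2$. Therefore, an extension of this LND to $Y$ moves the point out of $F$, and $Y$ is flexible.

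The cylinders $D_m\times\A^1\cong D_1\times\A^1$ are flexible, and the product of a flexible variety with a variety whose cylinder is flexible is again flexible, see~\cite[Proposition~4.5]{Is} or~\cite[Corollary~2.6]{GPP}. Consequently, a product of at least two surfaces $D_{m_i}$ is flexible whenever one of the exponents $m_i$ equals two.
\end{example}

\end{document}
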